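\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rank}{{\rm rank}}

\begin{document}
\title[On the number of singular fibres]{On the minimal number of singular fibres in semi-stable families of manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
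\maketitle

Let $f:X\to\P^1$ be a non-isotrivial semi-stable family of complex projective manifolds of dimension $n$, and let $s$ be the number of its singular fibres. For families of curves one knows:
\begin{quote}
(I) $s\geq 4$, and $s\geq 5$ if the fibres have genus at least two.
\end{quote}
\begin{quote}
(II) $s\geq 7$ if the surface $X$ is of general type.
\end{quote}
The first half of (I) is due to Beauville \cite{B}. The second half was conjectured by him and proved by Tan \cite{T}. Both bounds are attained. (II) was proved by L\"u, Tan and Zuo \cite{LTZ}.

For higher dimensional fibres of general type one has $s\geq 3$, even without semi-stability. This was shown by Kov\'acs \cite{K} for minimal surfaces and by Viehweg and Zuo \cite{VZ1} in general. To our knowledge, neither a better bound for semi-stable families nor a semi-stable example with $s=3$ has been given for such fibres. In \cite{LTZ}, (II) is extended to the inequality $s>2+4/n$. So there are two questions:
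\begin{quote}
(F) What is the smallest value of $s$ if the general fibre is of general type?
\end{quote}
\begin{quote}
(T) What is the smallest value of $s$ if the total space is of general type?
\end{quote}
We answer both for all $n\geq 2$:
$$
\begin{array}{c|cccc}
n & 2 & 3 & 4 & \geq 5\\ \hline
{\rm (F)} & 4 & 3 & 3 & 3\\
{\rm (T)} & 5 & 4 & 4 & 3
\end{array}
$$
Thus semi-stability improves the bound $s\geq 3$ for curves and surfaces, and in no higher dimension. The inequality of L\"u, Tan and Zuo is optimal for every $n\geq 2$.

The lower bound for surfaces comes from the minimal model program for $K_X+F$, where $F$ is a fibre, and from the strict Arakelov inequality in the recent preprint \cite{HLZ} of Hu, L\"u and Zuo. For pencils of curves the divisor $K_X+F$ was already used by Tan, Tu and Zamora \cite{TTZ}.

Most of our examples are built from Kummer varieties attached to the Legendre curve $y^2=x(x-1)(x-t)$. For $n=3$ the fibre is birational to the quotient of
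$$
w^2=y(P_1)\,y(P_2)\,y(P_3)\,y(P_4),\qquad P_1+P_2+P_3+P_4=0,
$$
by $(P_i,w)\mapsto(-P_i,w)$. The relation between the four points makes the right hand side vanish to even order along every component of a degenerate fibre. For this reason no base change is needed to obtain a semi-stable model.

The smooth fibres in our examples are minimal, but in those with three or four singular fibres the canonical sheaf is not ample. We do not settle (F) for canonically polarized fibres, and we add nothing to (T) for $n=1$.

\section{Semi-stable families over the projective line}

We work over $\C$ and keep the following conventions.

\begin{assumption}\label{ass}\
\begin{enumerate}
\item[a)] $X$ is a projective manifold of dimension $n+1$, and $f:X\to\P^1$ is surjective with connected fibres. $F$ denotes a general fibre and $s$ the number of singular fibres.
\item[b)] $f$ is semi-stable. This means that in suitable local analytic coordinates it is given by $t=\xi_1\cdots\xi_k$.
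\end{enumerate}
\end{assumption}

We call $f$ isotrivial if, for some finite covering $C\to\P^1$, the pullback $X_C$ is birational over $C$ to a product $F_0\times C$. A manifold is minimal if its canonical divisor is nef. We write $\sV_\nu=f_*\omega_{X/\P^1}^{\nu}$.

The variety $X_C$ has Gorenstein toroidal, hence canonical, singularities. Therefore the pullback of $\sV_\nu$ to $C$ is the corresponding direct image for any non-singular projective model of $X_C$ over $C$.

The following results are known.

\begin{proposition}\label{known}\
\begin{enumerate}
\item[a)] One has $s\geq 3$ if $\kappa(X)\geq 0$. The same holds if $f$ is non-isotrivial and $F$ is either of general type or has a minimal model with semi-ample canonical sheaf.
\item[b)] If $s\geq 3$, every non-zero subsheaf $\sW\subset\sV_\nu$ satisfies
$$
\frac{\deg\sW}{\rank\,\sW}\leq\frac{n\cdot\nu\cdot(s-2)}{2}.
$$
\item[c)] The inequality in b) is strict if $\rank\,\sW\geq 2$.
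\end{enumerate}
\end{proposition}

Part a) is \cite{VZ1}, Theorems 0.1 and 0.2. Part b) is the Arakelov inequality of Viehweg and Zuo \cite{VZ2}, see also \cite{LYZ}, Theorem 1.3. Part c) was conjectured for fibres of general type in \cite{LYZ}, and it is \cite{HLZ}, Theorem 1.

Parts b) and c) hold over any base curve, with $s-2$ replaced by the degree of the logarithmic canonical sheaf. Hence it makes no difference whether the components of the fibres are required to be smooth. By semi-stable reduction \cite{KKMS} this can be achieved over a covering of $\P^1$ branched only at the singular values, and such a covering multiplies both sides by its degree.

In the examples we will use a simple criterion.

\begin{lemma}\label{crit}
Assume that $K_{X/\P^1}\sim_\Q\mu F+H$ for some $\mu\in\Q$ and an effective $\Q$-divisor $H$.
\begin{enumerate}
\item[a)] If $\mu>0$, then $f$ is non-isotrivial.
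\item[b)] If $\mu>2$ and $F$ is of general type, then $X$ is of general type.
\end{enumerate}
\end{lemma}

\begin{proof}
For sufficiently divisible $\nu$ the sheaf $\sV_\nu$ contains $\sO_{\P^1}(\mu\nu)$. If $f$ is isotrivial, $\sV_\nu$ becomes trivial on a finite covering. This proves a).

In b) the divisor $H$ is big on $F$, so $H+cF$ is big for $c\gg 0$. Since $H$ is effective, $H+cF$ is then big for all $c>0$. For $c=\mu-2$ this divisor is $\Q$-linearly equivalent to $K_X$.
\end{proof}

\begin{thm}\label{main}\
\begin{enumerate}
\item[a)] A non-isotrivial semi-stable family of surfaces over $\P^1$ with $\kappa(F)\geq 1$ has at least four singular fibres.
\item[b)] There is a non-isotrivial semi-stable family of minimal surfaces of general type over $\P^1$ with exactly four singular fibres.
\item[c)] For every $n\geq 3$ there is a non-isotrivial semi-stable family of minimal $n$-folds of general type over $\P^1$ with exactly three singular fibres.
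\end{enumerate}
\end{thm}

This answers (F). The answer to (T) is Theorem \ref{total}.

\begin{remark}
The hypothesis $\kappa(F)\geq 1$ in a) is needed. For $n=2$ the family constructed in \ref{kummer} is a non-isotrivial semi-stable family of K3 surfaces with three singular fibres. Kummer surfaces of squares of modular elliptic curves are well known as extremal examples for the Arakelov inequality, see \cite{STZ}.
\end{remark}

\section{Kummer varieties and their coverings}

Let $t$ be the coordinate on $\P^1$, let $S_0=\{0,1,\infty\}$ and $U=\P^1-S_0$. Let $E\to U$ be the family of elliptic curves
$$
y^2=x(x-1)(x-t).
$$
Fix $n\geq 2$, put $m=n+1$, and consider the abelian scheme
$$
A=\{(P_1,\ldots,P_m)\in E\times_U\cdots\times_U E\ ;\ P_1+\cdots+P_m=0\}
$$
of relative dimension $n$. We write $x_i,y_i$ for the coordinates of $P_i$, and $D_i\subset A$ for the smooth divisor $2P_i=0$. Let $A'$ be the blowing up of $A$ along the two-torsion subscheme $A[2]$. Let $G$ be the exceptional divisor and $D'_i$ the strict transform of $D_i$.

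A monomial in the $x_i$ and $y_i$ will be called even if its total degree in the $y_i$ is even. It then belongs to the field $\C(A)^+$ of functions invariant under $-1$.

\begin{proposition}\label{kummer}
The family $A'/\{\pm1\}\to U$ extends to a morphism $g:Y\to\P^1$, with $Y$ a projective manifold, which has the following properties. Here $Y_b=g^*(b)$, and $\bar G$ and $\bar D_i$ are the closures of the images of $G$ and $D'_i$.
\begin{enumerate}
\item[a)] For all $b\in\P^1$ the divisor $Y_b+\bar G+\sum\bar D_i$ is reduced with simple normal crossings.
\item[b)] $2K_{Y/\P^1}\sim nY_\infty+(n-2)\bar G$.
\item[c)] The divisor of an even monomial is supported in
$$
\Delta=Y_0+Y_1+Y_\infty+\bar G+\sum\bar D_i .
$$
\item[d)] For $b\in S_0$ the components of $Y_b$ are indexed by the vectors $k\in\{0,1\}^m$ with $k_1+\cdots+k_m$ even. The order of an even monomial along the component $k$ is obtained additively from the table
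$$
\begin{array}{c|ccc}
 & b=0 & b=1 & b=\infty\\ \hline
x_i & k_i & 0 & k_i-1\\
y_i & k_i & k_i & k_i-\frac32
\end{array}
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We start with a singular projective model. Let $R\to\P^1$ be the blowing up of $\P^1\times\P^1$, with coordinates $(x,t)$, in the three points $x=t\in S_0$. This is the universal stable four-pointed rational curve.

Over $\A^1$ the normalization $\sE$ of $R$ in $\C(E)$ is the minimal elliptic surface extending $E$. Its fibres over $0$ and $1$ are of type $I_2$. Along the component which meets the zero section, $x$ and $y$ have order zero. Along the other component their orders are $1,1$ for $t=0$, and $0,1$ for $t=1$.

Take the closure of the image of $A$ in the $m$-fold fibre product of $R$ over $\P^1$, and let $Z$ be its normalization in $\C(A)^+$. It is a projective variety over $\P^1$. Over $\A^1$ one has $Z=\sA/\{\pm1\}$, where $\sA$ is the normalization of the closure of $A$ in the $m$-fold fibre product of $\sE$.

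The substitution
\begin{equation}\label{subst}
t'=1/t,\qquad x'=x/t,\qquad y'=y/t^{3/2}
\end{equation}
preserves the Legendre equation and defines an automorphism of $R$. Changing the sign of $t^{1/2}$ changes it by $-1$. So it induces an automorphism of $Z$, which exchanges the fibres over $0$ and $\infty$ and respects the images of the $D_i$. It is therefore enough to describe $Z$ over $\A^1$.

Near $b\in\{0,1\}$ we use the toric description of degenerating abelian varieties (see \cite{M}). For a suitable local coordinate $\tau$ at $b$, the smooth fibres of $\sE$ are $\C^*/\tau^{2\Z}$. The surface $\sE$ is the quotient of the toric model given by the subdivision of $\R$ at the integers. Its two-torsion sections are $z=\pm\tau^j$ for $j\in\Z$. Put
$$
N=\{a\in\Z^m\ ;\ a_1+\cdots+a_m=0\}.
$$
The hyperplanes $a_i=j$, for $j\in\Z$, cut $N_\R$ into cells. The cones over these cells, placed at height one, form a fan. It defines a toric model of the torus $z_1\cdots z_m=1$ over the $\tau$-disc, and $\sA$ is its quotient by $2N$.

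Up to an integral translation, a cell $\sigma$ is a point or a polytope
\begin{equation}\label{cell}
\Bigl\{a\in[0,1]^J\ ;\ \sum_{j\in J}a_j=c\Bigr\},\qquad J\subset\{1,\ldots,m\},
\end{equation}
for an integer $c$ with $0<c<\#J$. Its vertices lie in $N$. Hence the special fibre of $\sA$ is reduced, and its components are indexed by $N/2N$, that is, by the vectors $k$ in d). Each component is preserved by $-1$. Two vertices of one cell are never congruent modulo $2N$, so the components are normal.

\begin{claim}\label{local}
The fixed locus of $-1$ on $\sA$ is the closure $\Sigma$ of $A[2]$. It consists of disjoint sections, along which $\sA\to\A^1$ is smooth.

Near a point outside $\Sigma$, the variety $\sA$ is the product of a toric variety over the base with a smooth variety. The closures of the $D_i$ passing through the point are distinct coordinate hyperplanes of the second factor.

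Near a point of $\Sigma$ the variety $\sA$ is the product of the base with
$$
\{\xi\in\C^m\ ;\ \xi_1+\cdots+\xi_m=0\}.
$$
There $-1$ acts by $\xi\mapsto-\xi$, and the closure of $D_i$ is given by $\xi_i=0$.
\end{claim}

Over $U$ this is clear, since any $m-1$ of the $P_i$ identify $A$ with a fibre power of $E$. Consider a point of the special fibre in the stratum belonging to a cell $\sigma$.

Assume first that $\sigma$ is not a vertex. If the point is fixed by $-1$, then $-\sigma=\sigma+2a$ for some $a\in N$. The barycentre of $\sigma$ is then a lattice point, which is impossible for (\ref{cell}).

For $i\in J$ the point $P_i$ is a node of the fibre of $\sE$, so the closure of $D_i$ does not meet the stratum. For $i\notin J$ the function $a_i$ takes a constant integral value $\alpha_i$ on $\sigma$. The function $u_i=z_i\tau^{-\alpha_i}$ is invertible, and $D_i$ is given by $u_i=\pm1$. There are at most $m-2$ such characters $u_i$, and they form part of a basis of the character lattice of the stratum. This gives the product structure.

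If $\sigma$ is a vertex $\alpha$, then $\sA$ is locally the product of the disc with the torus $u_1\cdots u_m=1$, and $-1$ acts by $u_i\mapsto u_i^{-1}$. If $m-1$ of the $u_i$ are equal to $\pm1$, then all of them are, and the point lies on $\Sigma$. There we take $\xi_i=\log(\pm u_i)$. This proves \ref{local}.

\smallskip
Now blow up the reduced image of $\Sigma$ in $Z$. This replaces the singularity $\C^n/\{\pm1\}$ by the total space of $\sO_{\P^{n-1}}(-2)$. The divisor $\bar G$ is the zero section, and the $\bar D_i$ are the preimages of $n+1$ hyperplanes of $\P^{n-1}$ in general position. Call the result $Z'$. With the fibres over $S_0$ as boundary, it is a toroidal embedding without self-intersection in the sense of \cite{KKMS}.

Order the components of the boundary, and perform the star subdivisions along the corresponding rays, one after the other. By \cite{KKMS}, Chapter II, this defines a projective modification $Y\to Z'$. It is an isomorphism over $U$ and in codimension one.

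On each cell one obtains a pulling triangulation: the first vertex is joined to the triangulations of the facets not containing it. A facet of (\ref{cell}) lies in a hyperplane $a_j=0$ or $a_j=1$, so every vertex outside it has lattice distance one from it. The facets are again cells. By induction on the dimension, all simplices of the triangulation are unimodular. This is the usual argument for compressed polytopes, a notion due to Stanley \cite{St}.

So $Y$ is non-singular, and its fibres are reduced with simple normal crossings. The subdivision changes only the toric factor in \ref{local}. The divisors $P_i=\theta$, for $\theta$ a two-torsion section, are invariant under $-1$, so the components of the $\bar D_i$ are smooth. We obtain a).

The relative form
$$
\Omega=\frac{dx_1}{y_1}\wedge\cdots\wedge\frac{dx_n}{y_n}
$$
has neither zeros nor poles on $\sA$. Indeed, near $0$ and $1$ it is a unit times $\bigwedge_{i\leq n}dz_i/z_i$. Its square descends to $Y$ and vanishes along $\bar G$ to order $n-2$. By (\ref{subst}) one has $dx/y=t^{-1/2}dx'/y'$, so $\Omega^2$ vanishes along $Y_\infty$ to order $n$. This proves b).

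Part c) holds since the zeros and poles of $x$ and $y$ on $E$ are two-torsion sections. Finally, the $i$-th projection maps the component $k$ of a special fibre of $\sA$ onto the component $k_i$ of the fibre of $\sE$. Both fibres are reduced, and $\sA\to Z$ is \'etale in codimension one. This gives the first two columns in d). The last one follows from the first by (\ref{subst}).
\end{proof}

A prime divisor on $Y$ is called horizontal if it dominates $\P^1$. Let $h_1,\ldots,h_l$ be even monomials. We assume that $l=1$ or $n=2$, and that every non-empty product of distinct $h_j$ has odd order along some horizontal prime divisor. Let $B$ be the sum of the horizontal prime divisors along which at least one $h_j$ has odd order.

\begin{proposition}\label{cover}
Assume that one of the following holds.
\begin{enumerate}
\item[a)] The $h_j$ have even order along all components of $Y_0$, $Y_1$ and $Y_\infty$. In this case put $r=t$.
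\item[b)] The $h_j$ have even order along all components of $Y_0$. In this case put $r=\sqrt{1-t}$.
\end{enumerate}
Then the field $\C(Y)(\sqrt{h_1},\ldots,\sqrt{h_l},r)$ has a non-singular projective model $\pi:X\to Y$ on which $r$ defines a semi-stable family $f:X\to\P^1$. It has at most three singular fibres in case a), and at most four in case b). Moreover
\begin{equation}\label{can}
K_{X/\P^1}\sim_\Q\pi^*\Bigl(K_{Y/\P^1}+\frac12B\Bigr)+V
\end{equation}
for an effective $\Q$-divisor $V$ lying over $S_0$.
\end{proposition}

\begin{proof}
To a prime divisor we attach a label, consisting of the orders modulo $2$ of $h_1,\ldots,h_l$ and, in case b), of $1-t$. The divisors with non-zero label are the components of $B$ and, in case b), those of $Y_1$ and $Y_\infty$. We call them branch components and denote their sum by $\Gamma$.

First blow up, one after the other, the intersections of two branch components with the same label. Then blow up the intersections of three branch components whose labels add up to zero. Every exceptional divisor has label zero, so no new branch components appear. Every blowing up removes one of the intersections in question, so the process stops.

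Let $\rho:Y'\to Y$ be the result, and $\Gamma'$ the strict transform of $\Gamma$. The total transform of $\Delta$, together with any fibre, still has simple normal crossing support.

The branch components through a point of $Y'$ have distinct labels. There are at most three of them, because the labels lie in $(\Z/2)^2$ if $l=1$, and because $\dim Y=3$ if $n=2$. No three of these labels add up to zero. Hence they are linearly independent.

It follows that the normalization $X$ of $Y'$ in the given field is non-singular. Locally analytically it is obtained by taking a square root of the equation of each branch component. The general fibre of $f$ is connected, by the assumption on the products of the $h_j$.

Let $b$ be any point in case a), or a point different from $1$ and $\infty$ in case b). The centres meeting the fibre over $b$ are intersections of horizontal components. So the fibre $Y'_b$ is reduced, and it contains no branch component. The fibres of $f$ over $b$ are therefore reduced normal crossing divisors, and they are smooth if $b\in U$.

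It remains to consider $b=1$ and $b=\infty$ in case b). Each centre is the intersection of two or three branch components, with labels adding up to zero. Looking at the last entry of the labels, one sees that none or exactly two of these lie in the fibre over $b$. So $Y'_b$ consists of branch components of multiplicity one and of exceptional divisors of multiplicity two.

For $b=1$ we can therefore write locally
$$
1-t=\xi_1\cdots\xi_p\cdot(\xi_{p+1}\cdots\xi_q)^2 .
$$
On $X$ one has $\xi_i=\eta_i^2$ for $i\leq p$. Hence
$$
r=\pm\,\eta_1\cdots\eta_p\cdot\xi_{p+1}\cdots\xi_q
$$
is a product of distinct local coordinates. The same holds for $1/r$ over $b=\infty$. So $f$ is semi-stable, and in case b) it is smooth outside $r\in\{0,1,-1,\infty\}$.

Finally, $K_X$ is the pullback of $K_{Y'}+\frac12\Gamma'$. With respect to $K_Y+\frac12\Gamma$, the blowing up of a double intersection has discrepancy $0$, and that of a triple intersection has discrepancy $\frac12$.

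The triple intersections which we blow up lie over $1$ or $\infty$. Indeed, for $l=1$ all horizontal branch components have the same label, and for $n=2$ no three of them meet. In case b) the part $\frac12(Y_1+Y_\infty)$ of $\frac12\Gamma$ is cancelled by the ramification of the $r$-line over the $t$-line. We obtain (\ref{can}).
\end{proof}

By \ref{kummer} b) and (\ref{can}), the hypothesis of \ref{crit} holds for these families with
\begin{equation}\label{slope}
\mu=\frac n2\ \ \mbox{in case a),}\qquad\mu=n\ \ \mbox{in case b).}
\end{equation}
In particular they are non-isotrivial.

\section{The proof of theorem \ref{main}}

The lower bound depends on the following statement, in which semi-stability plays no role.

\begin{proposition}\label{adjoint}
Assume that $n\leq 2$ and $\kappa(F)\geq 0$. Then either $X$ is birational over $\P^1$ to a product, or
$$
\kappa(X,K_X+F)\geq\kappa(F).
$$
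\end{proposition}

\begin{proof}
Let $F_1$ and $F_2$ be distinct smooth fibres. We apply the log minimal model program and log abundance in dimension at most three (see \cite{FA} and \cite{KMM}) to the Kawamata log terminal pair $(X,\frac12F_1+\frac12F_2)$. Its boundary is $\Q$-linearly equivalent to $F$.

We obtain a birational contraction $X\dashrightarrow X'$ to a normal $\Q$-factorial projective variety, all of whose steps are negative for $K_X+F$. A general fibre $F$ is not contracted. Denoting its transform by $F'$, there are two possibilities:
\begin{enumerate}
\item[i)] $K_{X'}+F'$ is semi-ample, of the same Iitaka dimension as $K_X+F$.
\item[ii)] There is a morphism $\varphi:X'\to T$ with connected fibres, such that $\dim T\leq n$ and $-(K_{X'}+F')$ is relatively ample.
\end{enumerate}

Discrepancies do not decrease in this process, so $(X',F')$ is purely log terminal. Hence $F'$ is normal, and
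$$
(K_{X'}+F')|_{F'}=K_{F'}+{\rm Diff}
$$
for an effective $\Q$-divisor ${\rm Diff}$ (see \cite{FA}, Chapters 16 and 17). Since $F'$ is birational to $F$, we have for sufficiently divisible $\nu$ an inclusion
\begin{equation}\label{incl}
H^0(F,\nu K_F)\subset H^0\bigl(F',\nu(K_{X'}+F')|_{F'}\bigr).
\end{equation}
The Iitaka dimension of a semi-ample divisor does not increase under restriction. So in case i) the inequality follows from (\ref{incl}).

In case ii), the inclusion (\ref{incl}) shows that a multiple of $(K_{X'}+F')|_{F'}$ is effective. Therefore $F'$ is not covered by curves contracted by $\varphi$. Thus $\dim T=n$, and $F'$ dominates $T$.

A general fibre $\ell$ of $\varphi$ is a smooth curve which avoids the singular locus of $X'$ and the base locus of the pencil of the $F'$. From
$$
0<F'\cdot\ell<-K_{X'}\cdot\ell\leq 2
$$
we get $F'\cdot\ell=1$. So $f$ has degree one on $\ell$, and $(\varphi,f)$ maps $X'$ birationally to $T\times\P^1$.
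\end{proof}

\begin{proof}[Proof of \ref{main} a)]
By \ref{known} a) we know that $s\geq 3$. Assume that $s=3$. By \ref{adjoint} there is some $\nu>0$ with
$$
h^0\bigl(\P^1,\sV_\nu\otimes\sO_{\P^1}(-\nu)\bigr)=h^0\bigl(X,\nu(K_X+F)\bigr)\geq 2 .
$$
Write $\sV_\nu=\bigoplus\sO_{\P^1}(d_i)$. By \ref{known} b) all $d_i$ are at most $\nu$. So at least two of them are equal to $\nu$, which contradicts \ref{known} c).
\end{proof}

For $n=1$ the same argument excludes $s\leq 4$ in genus at least two, and so recovers Tan's bound.

\smallskip
We turn to the examples. For $b\in U$ let $p:A'_b\to Y_b$ be the quotient map. We keep the same letters for the restrictions of our divisors to these fibres, and we write $D_i$ also for its pullback to $A'_b$. Then
\begin{equation}\label{pull}
p^*K_{Y_b}=(n-2)G,\qquad p^*\bar G=2G,\qquad p^*\bar D_i=D'_i=D_i-G .
\end{equation}
Each $D_i$ is nef. The sum of any $n$ of them is the pullback of an ample divisor on $A_b$. By (\ref{can}), the fibres of $f$ over $b$ are minimal and of general type as soon as
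$$
L=p^*(2K_{Y_b}+B)
$$
is nef and big.

At a two-torsion point of an elliptic curve in our family, $x$ has even order and $y$ has order $1$ or $-3$. Hence $y_i$ has odd order along each component of $D'_i$, and order congruent to $1$ modulo $4$ along each component of $G$. The order of an even monomial along a component of $\bar G$ is half of its order along the corresponding component of $G$.

\begin{proof}[Proof of \ref{main} b)]
Take $n=2$ and
$$
h_1=x_1y_1x_2y_2,\qquad h_2=y_1^2 .
$$
The functions $h_1$ and $h_1h_2$ have odd order along $\bar D_1$ and $\bar D_2$, and $h_2$ has odd order along every component of $\bar G$. So $B=\bar D_1+\bar D_2+\bar G$.

Along the component $k$ of $Y_0$ the orders of $h_1$ and $h_2$ are $2k_1+2k_2$ and $2k_1$. Hence \ref{cover} b) gives a non-isotrivial semi-stable family with $s\leq 4$. By (\ref{pull}),
$$
L=D'_1+D'_2+2G=D_1+D_2
$$
is nef and big. Part a) shows that $s=4$.
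\end{proof}

\begin{proof}[Proof of \ref{main} c)]
Take $n=3$ and
$$
h_1=y_1y_2y_3y_4 .
$$
Its order along the components of $G$ is divisible by $4$, so $B=\bar D_1+\cdots+\bar D_4$. Along the component $k$ of $Y_0$, $Y_1$ and $Y_\infty$ its orders are
$$
\sum k_i,\qquad\sum k_i,\qquad\sum k_i-6 .
$$
All three are even. Hence \ref{cover} a) gives a non-isotrivial semi-stable family with $s\leq 3$. Here
$$
L=2G+\sum D'_i=\frac12\sum D_i+\frac12\sum D'_i ,
$$
which is big. For every ordering $(i,j,i',j')$ of the four indices one also has
$$
L=D'_i+D'_j+D_{i'}+D_{j'} .
$$
So an irreducible curve on which $L$ is negative lies in $D'_i\cup D'_j$ for all $i\neq j$. It must then lie in three of the four divisors $D'_i$. But any three of the $D_i$ meet transversally on $A_b$, exactly in the two-torsion points, so their strict transforms have no common point. Thus $L$ is nef, and by \ref{known} a) we have $s=3$.

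For $n>3$ take the product of this family with $n-3$ fixed curves of genus two. It is semi-stable with the same singular values, and its smooth fibres are minimal of general type. It is non-isotrivial by \ref{crit} a).
\end{proof}

\section{Total spaces of general type}

\begin{thm}\label{total}
Let $n\geq 2$. Among the semi-stable families $f:X\to\P^1$ of relative dimension $n$ with $X$ of general type, the minimal number of singular fibres is the smallest integer greater than $2+4/n$. It is attained by a family whose smooth fibres are minimal.
\end{thm}

\begin{proof}
The lower bound is the one of \cite{LTZ}, and we repeat the short argument. By \ref{known} a) we have $s\geq 3$. Since $K_X$ is big, $\nu K_X-F$ is effective for some $\nu>0$. So $\sV_\nu$ contains $\sO_{\P^1}(2\nu+1)$, and \ref{known} b) gives $n(s-2)>4$.

Taking products with fixed curves of genus two, it remains to find examples with $(n,s)=(5,3)$, $(3,4)$ and $(2,5)$.

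For $n=5$ take $h_1=y_1^3y_2y_3y_4y_5y_6$. Its degree is divisible by $4$, so $B=\bar D_1+\cdots+\bar D_6$. Its order along the component $k$ of $Y_0$ or $Y_1$ is $2k_1+\sum k_i$, and along that of $Y_\infty$ it is $2k_1+\sum k_i-12$. These numbers are even, so \ref{cover} a) applies. The divisor
$$
L=6G+\sum D'_i=\sum D_i
$$
is nef and big. By (\ref{slope}) we have $\mu=\frac52$, and $X$ is of general type by \ref{crit} b).

For $n=3$ take $h_1=y_1y_2y_3y_4$ and apply \ref{cover} b). The smooth fibres are minimal of general type, as in the proof of \ref{main} c). There are at most four singular fibres, and $\mu=3$. Again $X$ is of general type.

For $n=2$ we use the Wiman--Edge pencil. The facts we need can be found in \cite{DFL}. It is a pencil in $|-2K_W|$ on the quintic del Pezzo surface $W$, with $20$ distinct base points. The alternating group ${\mathfrak A}_5$ acts faithfully on $W$ and preserves each member. There are five singular members, all nodal. One is a union of ten lines, two are unions of five smooth conics, and two are irreducible with six nodes.

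Blowing up the base points, $\beta:T\to W$, gives a semi-stable family $T\to\P^1$ with five singular fibres. If $C$ denotes a fibre, then
\begin{equation}\label{wiman}
K_{T/\P^1}\sim C-\beta^*K_W .
\end{equation}
The stabilizer of a node acts faithfully on the tangent plane and permutes the two branches. So it has an abelian subgroup of index at most two, and it is neither ${\mathfrak A}_4$ nor ${\mathfrak A}_5$. Its index is therefore at least six. Hence the nodes of an irreducible singular fibre form one orbit.

The singular points of $T\times_{\P^1}T$ are the pairs of nodes in the same fibre. They are ordinary double points $u_1v_1=u_2v_2$, and the common value of the two sides is a local coordinate on $\P^1$. Each of them lies on a smooth projective surface contained in $T\times_{\P^1}T$. For a reducible fibre take a product of two components. For an irreducible one take the graph of an element of ${\mathfrak A}_5$.

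As in Schoen's construction for elliptic surfaces \cite{S}, blowing up these surfaces one after the other gives a projective small resolution $X$. In a typical chart one has $u_2=u_1w$ and $v_1=v_2w$, and the map to $\P^1$ is given by $u_1v_2w$. So $X\to\P^1$ is semi-stable, with five singular fibres. Its smooth fibres are products of two curves of genus six.

By (\ref{wiman}), $K_X$ is the pullback of the ample divisor $-K_{W\times W}$ under the morphism $X\to W\times W$, which is birational onto its image. Hence $X$ is of general type.
\end{proof}

\end{document}
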